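\documentclass[12pt, reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ov}{\overline}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Undecidable inequalities for partitions with difference conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Theorems of Schur, Andrews and Dousse concern partitions and overpartitions in which the gap above a part is restricted according to the residue of that part. We prove that no algorithm decides inequalities between counting functions of this kind, as soon as one may bound the gaps from above, prescribe the parity of the number of overlined parts, or restrict the two extreme parts. There is even a single such inequality for which no algorithm decides in which arithmetic progressions it holds. The proof isolates one term of a weighted theta series and reproduces the $q$-difference equations of that series by gap conditions.
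\end{abstract}

\maketitle

\section{Introduction}

We write partitions as $n=\lambda_1+\cdots+\lambda_s$ with $\lambda_1\geq\cdots\geq\lambda_s\geq1$, we put $\lambda_{s+1}=0$, and we call $\lambda_i-\lambda_{i+1}$ the gap above $\lambda_{i+1}$. In an overpartition, one part of each size is allowed to carry an overline. Thus the partition $5+2$ underlies the four overpartitions $5+2$, $\ov5+2$, $5+\ov2$ and $\ov5+\ov2$. A \emph{gap function} modulo $N$ is a function from $\Z$ to the positive integers with period $N$.

Gaps depending on residues go back to Schur~\cite{Schur}.

\begin{theorem}[Schur]
\label{schur}
The number $D(n)$ of partitions of $n$ into distinct non-multiples of $3$ equals the number of partitions of $n$ in which consecutive parts differ by at least $3$, and by at least $4$ if the smaller one is a multiple of $3$.
\end{theorem}

Andrews~\cite{Andrews69} placed this in an infinite family.

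\begin{theorem}[Andrews]
\label{andrews}
Let $a_1,\dots,a_r$ be positive integers, each larger than the sum of its predecessors, and let $N\geq a_1+\cdots+a_r$. Whenever $\alpha$ is a sum of $w\geq1$ distinct $a_i$, the least of which is $v$, put $\delta(j)=Nw+v-\alpha$ for $j\equiv\alpha \pmod N$. Then $n$ has as many partitions into distinct parts congruent to some $a_i$ modulo $N$ as it has partitions into parts congruent to some $\alpha$ modulo $N$ with
\begin{equation}
\label{lower}
\lambda_i-\lambda_{i+1}\geq\delta(\lambda_{i+1})\qquad(1\leq i<s).
\end{equation}
\end{theorem}

Theorem~\ref{schur} was extended to overpartitions by Lovejoy~\cite{Lovejoy}, and Theorem~\ref{andrews} by Dousse~\cite{Dousse}. In their results the least admissible gap also depends on an overline. Identities in which the gaps are bounded from above as well were found by Andrews and Olsson~\cite{AO}, and Corteel and Lovejoy~\cite{CL} gave a common framework for these and Theorem~\ref{andrews}.

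Gap conditions need not lead to an identity. Lehmer~\cite{Lehmer} showed that partitions with all gaps at least $d\geq3$ are not equinumerous with the partitions into parts from any set. Alder conjectured an inequality in place of the missing identity. Andrews~\cite{Andrews71} deduced infinitely many cases from Theorem~\ref{andrews}, and Yee~\cite{Yee} proved all but finitely many. Alfes, Jameson and Lemke Oliver~\cite{AJL} settled the rest by effective asymptotics and a finite computation.

\begin{theorem}[Andrews, Yee, Alfes--Jameson--Lemke Oliver]
\label{alder}
For all $d,n\geq1$, the partitions of $n$ whose parts differ by at least $d$ are at least as numerous as those into parts congruent to $\pm1$ modulo $d+3$.
\end{theorem}

Behind all these results lies the wish for a general method of comparing partition functions defined by difference conditions. Andrews' theory of linked partition ideals~\cite{Andrews74} produces their $q$-difference equations mechanically, and Takigiku and Tsuchioka~\cite{TT} extended it by means of finite automata. Recently Bartholdi~\cite{Bartholdi} gave a procedure which, for sets of partitions described by automata, detects every false identity and searches for a certificate of a true one. The search is not guaranteed to succeed.

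We show that for inequalities no general method exists. We consider three families, each of which departs from~\eqref{lower} in one of the directions above or by conditions on the extreme parts.

\medskip
\noindent\textbf{Gaps bounded on both sides.} For gap functions $\delta\leq\ov\delta$, let $E(\delta,\ov\delta;n)$ count the partitions of $n$ such that
\begin{equation}
\label{twosided}
\delta(\lambda_{i+1})\leq\lambda_i-\lambda_{i+1}<\ov\delta(\lambda_{i+1})\qquad(1\leq i\leq s).
\end{equation}
The first family consists of the inequalities
\begin{equation}
\label{I}\tag{I}
E(\delta_1,\ov\delta_1;n)\geq E(\delta_2,\ov\delta_2;n).
\end{equation}

\noindent\textbf{Overpartitions.} For any two gap functions $\delta$ and $\ov\delta$, consider the overpartitions of $n$ such that, for $1\leq i\leq s$,
\begin{equation}
\label{over}
\lambda_i-\lambda_{i+1}\geq
\begin{cases}
\delta(\lambda_{i+1})&\text{if $\lambda_i$ is not overlined},\\
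\ov\delta(\lambda_{i+1})&\text{if $\lambda_i$ is overlined}.
\end{cases}
\end{equation}
(Here the overline of the larger part matters, whereas in~\cite{Dousse} it is that of the smaller.) Let $E_{\mathrm{even}}(n)$ and $E_{\mathrm{odd}}(n)$ count those with an even and an odd number of overlined parts. The second family consists of the inequalities
\begin{equation}
\label{II}\tag{II}
E_{\mathrm{even}}(n)\geq E_{\mathrm{odd}}(n).
\end{equation}

\noindent\textbf{Conditions of Andrews' form.} Given a set $A$ of residues and a gap function $\delta$ modulo $N$, consider the partitions into parts with residues in $A$ which satisfy~\eqref{lower}. For an interval $I$, let $p_I(n)$ count those partitions of $n$ among them whose largest part is odd and whose smallest part lies in $I$. The third family, with data $N$, $A$, $\delta$ and $d$, consists of the inequalities
\begin{equation}
\label{III}\tag{III}
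p_{(d,2d]}(n)\geq p_{(2d,3d]}(n+d).
\end{equation}

Each of these inequalities is specified by finitely many integers. Our main results are the following.

\begin{theorem}
\label{main}
For each of the families \eqref{I}, \eqref{II} and \eqref{III}, there is no algorithm which decides whether a given member holds for all $n$. Nor is there one which decides whether it holds for all sufficiently large $n$.
\end{theorem}

\begin{theorem}
\label{fixed}
Each of the three families has a member with the following property: no algorithm decides, given $a$ and $b$, whether this one inequality holds for all $n\in\{b,b+a,b+2a,\dots\}$.
\end{theorem}

In the setting of~\cite{Bartholdi} one side can be taken to be a classical product, as it is in Theorem~\ref{alder}. Call a set of partitions \emph{regular} if the words $\mathsf R^{\lambda_s}\mathsf U\,\mathsf R^{\lambda_{s-1}-\lambda_s}\mathsf U\cdots\mathsf R^{\lambda_1-\lambda_2}\mathsf U$ of its members form the language of a finite automaton.

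\begin{theorem}
\label{product}
Let $D(n)$ be as in Theorem~\ref{schur}. No algorithm decides whether a given regular set contains at least $D(n)$ partitions of $n$ for every $n$.
\end{theorem}

\begin{corollary}
\label{logic}
In each of the three families, the first counterexample to a false inequality is not bounded by any computable function of the data. Each family contains an inequality whose validity for all $n$ is equivalent to the Riemann hypothesis. If ZFC is consistent, each contains an inequality whose validity for all $n$ is true but unprovable in ZFC.
\end{corollary}

The source of undecidability is Hilbert's tenth problem. Its use for inequalities is not new. It is classical for rational series in several letters, where polynomials are obtained by counting walks~\cite{SS}, and Hatami and Norine~\cite{HN} applied it to graph homomorphism densities. In those settings the unknowns can be read off from the word or the graph at which the inequality is tested. Here there is only the integer $n$, and a great many values of the unknowns contribute to the same $n$. This is the first difficulty. The second is that condition~\eqref{lower} allows every sufficiently large admissible part to come next, so that it seems unable to pass information from one part to another.

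Section~\ref{sec:series} overcomes the first difficulty with a series in which one prescribed term can outweigh all other terms of the same degree. Section~\ref{sec:qdiff} finds $q$-difference equations for this series. Sections~\ref{sec:bounded} and~\ref{sec:lower} reproduce these equations by gap conditions, and Section~\ref{sec:proofs} deduces the theorems. Apart from Theorem~\ref{schur}, the only result on which the theorems rely is the following; see~\cite{Matiyasevich}.

\begin{theorem}[Davis--Putnam--Robinson--Matiyasevich]
\label{dprm}
Every recursively enumerable subset of $\Z^r$ is the projection to the first $r$ coordinates of the set of integer zeros of a polynomial with integer coefficients. No algorithm decides whether a polynomial with integer coefficients has an integer zero.
\end{theorem}

\section{The series attached to a polynomial}
\label{sec:series}

Let $k\geq2$ and write $t(u)=u(u+1)/2$. For $x\in\Z^k$ put $y_j=x_j-x_{j+1}$, where $x_{k+1}=0$, and define
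$$T(x)=\sum_{j=1}^kt(x_j),\qquad W(x)=\prod_{j=1}^k2^{(k-j)y_j}=2^{kx_1-(x_1+\cdots+x_k)}.$$
Let $\mathcal X$ be the set of all $x$ such that $y_1\geq2$, $y_k\geq2$ and every other $y_j\geq1$. Its elements are decreasing sequences of positive integers. To a non-zero polynomial $P$ taking integer values on $\Z^k$ we attach the series
\begin{equation}
\label{defC}
C_P(q)=\sum_{x\in\mathcal X}P(x)W(x)q^{T(x)}=\sum_{m\geq0}c_P(m)q^m.
\end{equation}

The coefficient $c_P(m)$ is a sum over representations of $m$ by $k$ triangular numbers. We begin by comparing the greedy representation with the others.

\begin{lemma}
\label{greedy}
Let $x\neq x'$ be elements of $\mathcal X$ with $T(x)=T(x')$, and assume that
\begin{equation}
\label{gr}
\sum_{j>l}t(x_j)\leq x_l\qquad(1\leq l<k).
\end{equation}
Let $i$ be the least index with $x_i\neq x'_i$. Then $i<k$, $x'_i<x_i$, and
$$\log_2\frac{W(x')}{W(x)}\leq kx_{i+1}-\frac{\sqrt{x_i}}{2k^2}.$$
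\end{lemma}

\begin{proof}
We have $\sum_{j\geq i}t(x'_j)=\sum_{j\geq i}t(x_j)$, so $i<k$. By~\eqref{gr} this sum is less than $t(x_i)+x_i+1=t(x_i+1)$, so $x'_i<x_i$.

Since $x'$ is decreasing and $t(u)\leq u^2$ for $u\geq1$, it follows that
$$k(x'_i)^2\geq\sum_{j\geq i}t(x'_j)\geq\frac{x_i^2}2,\qquad
k(x'_{i+1})^2\geq\sum_{j>i}t(x'_j)\geq t(x_i)-t(x_i-1)=x_i.$$
Hence $x'_ix'_{i+1}\geq x_i^{3/2}/(2k)$. Put $S=x'_i+\cdots+x'_k$. Then
$$t(S)=\sum_{j\geq i}t(x'_j)+\sum_{i\leq j<l}x'_jx'_l\geq t(x_i)+\frac{x_i^{3/2}}{2k}.$$
In particular $S>x_i$. As $S\leq kx_i$, we also have $t(S)-t(x_i)\leq(S-x_i)kx_i$. Therefore $S-x_i\geq\sqrt{x_i}/(2k^2)$. Finally $x'_1\leq x_1$, so that
$$\log_2\frac{W(x')}{W(x)}\leq\sum_{j\geq i}x_j-S\leq kx_{i+1}-(S-x_i).\qedhere$$
\end{proof}

\begin{lemma}
\label{isolate}
Suppose that for each positive integer $L$ we are given $x(L)\in\Z^k$ with $P(x(L))=-1$, and that there are constants $\kappa_i>0$ such that
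$$x_i(L)\sim\kappa_iL^{3^{k-i}}\qquad(1\leq i\leq k,\ L\to\infty).$$
Then $c_P\big(T(x(L))\big)<0$ for all sufficiently large $L$.
\end{lemma}

\begin{proof}
Write $x=x(L)$. Since $x_i$ has the order of $x_{i+1}^3$, for large $L$ the point $x$ lies in $\mathcal X$, satisfies~\eqref{gr}, and satisfies
$$kx_{i+1}-\frac{\sqrt{x_i}}{2k^2}\leq-L\qquad(1\leq i<k).$$
By Lemma~\ref{greedy}, every other $x'\in\mathcal X$ with $T(x')=T(x)$ has $W(x')\leq2^{-L}W(x)$, and all its coordinates lie between $1$ and $x_1$. The number of these $x'$ and the values $|P(x')|$ are thus bounded by a fixed power of $L$. Consequently
$$c_P(T(x))=W(x)\left(-1+O\big(L^B2^{-L}\big)\right)$$
with $B$ independent of $L$.
\end{proof}

The points in Lemma~\ref{isolate} are very sparse, but the differences $x_i-x_{i+1}^3$ can be arbitrary integers. This is enough to store the unknowns of an equation.

\begin{proposition}
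\label{hilbert}
From a non-constant $H\in\Z[u_1,\dots,u_{k-1}]$ one can compute a polynomial $P$ with the following property. If $H$ has no integer zero, then $c_P(m)\geq0$ for all $m$. Otherwise $c_P(m)<0$ for infinitely many $m$.
\end{proposition}

\begin{proof}
Take
$$P(x)=H\big(x_1-x_2^3,\dots,x_{k-1}-x_k^3\big)^2-1.$$
If $H$ has no integer zero, every term of~\eqref{defC} is non-negative. If $H(u)=0$, define $x(L)$ by $x_k=L$ and $x_i=x_{i+1}^3+u_i$, and apply Lemma~\ref{isolate}.
\end{proof}

For Theorem~\ref{fixed} we also need to control where the negative coefficients occur.

\begin{proposition}
\label{universal}
Let $\mathcal S$ be a recursively enumerable set of non-negative integers. There is a polynomial $P$ with the following property for every $e\geq0$. If $e\notin\mathcal S$, then $c_P(m)\geq0$ for all $m\equiv5^e\pmod{5^{e+1}}$. If $e\in\mathcal S$, then $c_P(m)<0$ for infinitely many such $m$.
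\end{proposition}

\begin{proof}
The set
$$\mathcal U=\left\{(5^e,\gamma)\in\Z^2:\ e\in\mathcal S,\ (2\gamma+1)^2\equiv-1\pmod{5^{e+1}}\right\}$$
is recursively enumerable. By Theorem~\ref{dprm} there are $k\geq5$ and a polynomial $H(u_3,\dots,u_{k-1})$ whose integer zeros project onto $\mathcal U$ in the coordinates $(u_3,u_4)$. Define integer-valued polynomials in $x_1,\dots,x_k$ by $u_i=x_i-x_{i+1}^3$ for $3\leq i<k$ and
\begin{align*}
\omega&=u_3-t(u_4)-\sum_{j\geq3}t(x_j),\qquad\omega'=(2u_4+1)(\omega-1)+u_4,\\
P&=H(u_3,\dots,u_{k-1})^2+\big(x_2-\omega-10u_3x_3^3\big)^2+\big(x_1-\omega'-10u_3x_2^3\big)^2-1.
\end{align*}

Suppose that $P(x)<0$. Then the three squares vanish. In particular $(u_3,u_4)\in\mathcal U$, so $u_3=5^e$ for some $e\in\mathcal S$. Moreover $x_2\equiv\omega$ and $x_1\equiv\omega'$ modulo $2\cdot5^{e+1}$. Using
$$t(\omega')=(2u_4+1)^2\,t(\omega-1)+t(u_4),$$
we obtain
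$$T(x)\equiv t(\omega)-t(\omega-1)+t(u_4)+\sum_{j\geq3}t(x_j)=u_3=5^e\pmod{5^{e+1}}.$$
The classes $5^e \bmod 5^{e+1}$ are pairwise disjoint, so no negative term of~\eqref{defC} has its exponent in a class with $e\notin\mathcal S$.

Now let $e\in\mathcal S$. Since $-1$ has an odd square root modulo every power of $5$, there is a zero $u$ of $H$ with $u_3=5^e$. Put $x_k=L$ and $x_i=x_{i+1}^3+u_i$ for $3\leq i<k$, and then choose $x_2$ and $x_1$ so that the last two squares in $P$ vanish. As $\omega$ and $\omega'$ are $O(x_3^2)$, we have $x_2\sim10u_3x_3^3$ and $x_1\sim10u_3x_2^3$. Lemma~\ref{isolate} gives $c_P(T(x))<0$ for large $L$, and we have just seen that $T(x)\equiv5^e\pmod{5^{e+1}}$.
\end{proof}

\section{The $q$-difference equations satisfied by the series}
\label{sec:qdiff}

By a \emph{scheme} we mean a finite directed graph, possibly with loops and multiple edges, equipped as follows. It has four distinct special vertices $v_0$, $v_+$, $v_-$ and $v_\infty$. The vertex $v_\infty$ is the only one without outgoing edges. Exactly two edges enter it, namely $e_+:v_+\to v_\infty$ and $e_-:v_-\to v_\infty$, and no other edge leaves $v_+$ or $v_-$. Every vertex $v\neq v_\infty$ has a \emph{step} $g(v)$, which is a positive integer. We set $\sigma(e_-)=-1$, and $\sigma(e)=1$ for all other edges.

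The \emph{heights} of a walk $e_1,\dots,e_s$ are defined by $h_0=0$ and $h_i=h_{i-1}+g(v)$, where $v$ is the vertex that $e_i$ leaves. Let
$$F_v(z;q)=\sum\sigma(e_1)\cdots\sigma(e_s)\,z^sq^{h_1+\cdots+h_s},$$
the sum being over all walks from $v$ to $v_\infty$. Then $F_{v_\infty}=1$, and removing the first edge of a walk gives, for $v\neq v_\infty$,
\begin{equation}
\label{qdiff}
F_v(z;q)=zq^{g(v)}\sum_{e:v\to w}\sigma(e)F_w\big(zq^{g(v)};q\big).
\end{equation}

\begin{lemma}
\label{scheme}
From $P$ one can compute a scheme such that $F_{v_0}(1;q)=C_P(q)$.
\end{lemma}

\begin{proof}
Put $n_1=y_1-1$, $n_k=y_k-1$, and $n_j=y_j$ for $1<j<k$. The map $x\mapsto(n_1,\dots,n_k)$ is an affine bijection of $\Z^k$ which takes $\mathcal X$ onto the set of $k$-tuples of positive integers. Since $P$ is integer-valued, Newton's interpolation formula gives a finite expansion
$$P(x)=\sum_{a_1,\dots,a_k\geq0}\pi_a\prod_{j=1}^k\binom{n_j-1}{a_j},\qquad\pi_a\in\Z.$$

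Give $v_0$ the step $1$, and give $v_+$ and $v_-$ the step $k$. For every $a$ with $\pi_a\neq0$, create a row of vertices consisting of $a_1+1$ vertices of step $1$, followed by $a_2+1$ vertices of step $2$, and so on up to step $k$. A vertex of step $j$ in the row receives $2^{k-j}$ loops and $2^{k-j}$ edges to the next vertex. The vertex following the last one of the row is $v_+$ if $\pi_a>0$ and $v_-$ if $\pi_a<0$. Finally draw $2^{k-1}|\pi_a|$ edges from $v_0$ to the first vertex of the row.

Consider the walks from $v_0$ to $v_\infty$ through this row in which exactly $n_j$ edges leave row vertices of step $j$. These $n_j$ edges are shared among $a_j+1$ vertices, each of which is left at least once. The number of such walks is therefore
$$2^{k-1}|\pi_a|\prod_{j=1}^k\binom{n_j-1}{a_j}2^{(k-j)n_j}=|\pi_a|\,W(x)\prod_{j=1}^k\binom{n_j-1}{a_j}.$$
Their sign is that of $\pi_a$, so the signed total over all rows is $P(x)W(x)$.

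Including its first and last edges, such a walk makes $y_1$ steps of size $1$, then $y_2$ steps of size $2$, and so on. Its $l$th step from the end has size $\#\{j:x_j\geq l\}$ and contributes to $l$ heights. The sum of the heights is thus
$$\sum_{l\geq1}l\cdot\#\{j:x_j\geq l\}=\sum_{j=1}^kt(x_j)=T(x).\qedhere$$
\end{proof}

We say that an inequality depending on $n$ \emph{carries} $P$ if there are an integer $M\geq1$ and a non-empty set of non-negative integers $\mu$, pairwise incongruent modulo $M$, such that its left side minus its right side equals $c_P(m)$ when $n=Mm+\mu$ with $m\geq0$, and is non-negative for every other $n$. In the next two sections we fix the scheme of Lemma~\ref{scheme} and construct, in each family, an inequality carrying $P$.

\section{Reproducing the equations with bounded gaps or overlines}
\label{sec:bounded}

A walk will be stored in the residues of the parts. So that the residues do not disturb the sum, each edge is represented by two parts placed symmetrically about a multiple of $N$.

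Label the edges bijectively by integers $r(e)\in\{2,\dots,R\}$ in such a way that, for each $v\neq v_\infty$, the labels of the edges leaving $v$ form an interval $J(v)$. Put $N=4R$. To each integer $j$ we attach an interval of gaps, according to its residue modulo $N$:
\begin{equation}
\label{table}
\begin{array}{ll}
\{Ng(v_0)-r:\ r\in J(v_0)\}&\text{if } j\equiv0,\\[2pt]
\{2r(e)\}&\text{if } j\equiv-r(e)\text{ and }e\neq e_\pm,\\[2pt]
\{2r(e)+R\}&\text{if } j\equiv-r(e)\text{ and }e=e_\pm,\\[2pt]
\{Ng(w)-r(e)-r:\ r\in J(w)\}&\text{if } j\equiv r(e)\text{ and $e$ ends at }w\neq v_\infty,\\[2pt]
\emptyset&\text{otherwise.}
\end{array}
\end{equation}
The listed residues are distinct, and all listed gaps are at least $4$. Define $\delta$ and $\ov\delta$ by writing this interval as $[\delta(j),\ov\delta(j))$, with $\delta(j)=\ov\delta(j)=1$ in the last case.

Let $\mathcal E$ be the set of partitions satisfying~\eqref{twosided}. Let $\mathcal C_\pm$ be the set of those whose largest part is congruent to $r(e_\pm)+R$ modulo $N$.

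\begin{lemma}
\label{walks}
We have
\begin{equation}
\label{complete}
\sum_{\lambda\in\mathcal C_+}q^{|\lambda|}-\sum_{\lambda\in\mathcal C_-}q^{|\lambda|}=q^RC_P\big(q^{2N}\big),
\end{equation}
where $|\lambda|$ is the sum of the parts. A member of $\mathcal E$ has a part above a part congruent to $-r(e_\pm)$ if and only if it lies in $\mathcal C_\pm$. If $\lambda\in\mathcal E$ lies in neither $\mathcal C_+$ nor $\mathcal C_-$, then $|\lambda|\not\equiv R\pmod N$.
\end{lemma}

\begin{proof}
To a walk $e_1,\dots,e_s$ starting at $v_0$ associate the increasing sequence
$$Nh_1-r(e_1),\ \ Nh_1+r(e_1),\ \ \dots,\ \ Nh_s-r(e_s),\ \ Nh_s+r(e_s),$$
with $R$ added to the last term if the walk ends at $v_\infty$. Reading~\eqref{table} from the smallest part upwards, we see that the members of $\mathcal E$ are exactly these sequences, with or without their last term. The residues of the terms determine the edges.

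Thus $\mathcal C_\pm$ is in bijection with the walks from $v_0$ ending with $e_\pm$, and such a walk gives a partition of $2N(h_1+\cdots+h_s)+R$. Together with Lemma~\ref{scheme} this proves the first two assertions. Any other member of $\mathcal E$ has a sum congruent to $0$ or to some $-r(e)$, hence not to $R$.
\end{proof}

\begin{proposition}
\label{carryI}
From $P$ one can compute an inequality of the family~\eqref{I} and an inequality of the family~\eqref{II} which carry $P$.
\end{proposition}

\begin{proof}
Let $(\delta_1,\ov\delta_1)$ be obtained from $(\delta,\ov\delta)$ by making the interval at the residue $-r(e_-)$ empty, and $(\delta_2,\ov\delta_2)$ by making the interval at $-r(e_+)$ empty. By Lemma~\ref{walks} these pairs define the sets $\mathcal E\setminus\mathcal C_-$ and $\mathcal E\setminus\mathcal C_+$. The difference of the two sides of~\eqref{I} therefore has the generating function~\eqref{complete}, and we can take $M=2N$ and $\mu=R$.

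For~\eqref{II}, start again from $(\delta,\ov\delta)$ and exchange the values of $\delta$ and $\ov\delta$ at the residue $-r(e_-)$. Fix a partition into distinct parts, and count the ways of overlining it which satisfy~\eqref{over}, with a factor $-1$ for each overline. The choices for different parts are independent, so the result is
$$\prod_{i=1}^s\Big(\mathbf 1\big[\lambda_i-\lambda_{i+1}\geq\delta(\lambda_{i+1})\big]-\mathbf 1\big[\lambda_i-\lambda_{i+1}\geq\ov\delta(\lambda_{i+1})\big]\Big).$$
A factor vanishes unless the gap lies in the interval~\eqref{table}. In that case it is $-1$ if $\lambda_{i+1}\equiv-r(e_-)$ and $1$ otherwise. The product is therefore $-1$ on $\mathcal C_-$, $1$ on the rest of $\mathcal E$, and $0$ outside $\mathcal E$. By Lemma~\ref{walks}, $E_{\mathrm{even}}(n)-E_{\mathrm{odd}}(n)$ equals $c_P(m)$ if $n=2Nm+R$ and is non-negative for all other $n$.
\end{proof}

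\section{Reproducing the equations with conditions of Andrews' form}
\label{sec:lower}

We now have neither upper bounds nor overlines at our disposal. Given $N$, $A$ and $\delta$, put $f_j=\sum_np_{[j,\infty)}(n)q^n$, and let $\chi(j)$ be $1$ for odd $j$ and $0$ for even $j$. Removing the smallest part of a partition shows that, for $j\geq1$,
\begin{equation}
\label{smallest}
f_j-f_{j+1}=
\begin{cases}
q^j\big(\chi(j)+f_{j+\delta(j)}\big)&\text{if the residue of $j$ is in $A$},\\
0&\text{otherwise}.
\end{cases}
\end{equation}
An individual $f_j$ involves all large parts, but a difference of two of them confines the smallest part to an interval. We shall choose the data so that suitable combinations of such differences satisfy~\eqref{qdiff}.

\subsection*{The residues}
Let $\deg v$ be the number of edges leaving $v$, number these edges from $1$ to $\deg v$, and put $K=2\max_v\deg v$. An \emph{index at $v$} is a triple $\xi=(v,b,i)$ with $b\in\Z/(K+1)\Z$ and $1\leq i\leq K$. We write $\varepsilon(\xi)=(-1)^i$. The index is \emph{active} if $i\leq2\deg v$, and it then \emph{belongs to} the edge number $\lceil i/2\rceil$ leaving $v$.

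Assign to the pairs $(v,b)$ distinct numbers $\Psi(v,b)$ of the form $4K\cdot2^\nu$ with $\nu\geq0$. Put
$$\phi(v,b,i)=\Psi(v,b)+2i,$$
except that $1$ is added for the two \emph{marked} indices $(v_+,-2,2)$ and $(v_-,-1,1)$. The function $\phi$ is injective, and it is odd exactly at the marked indices. Choose an even $d>\max\Psi+2K+1$, and let $N=4d$.

For an active index $\xi=(v,b,i)$ belonging to an edge $v\to w$, define
\begin{align*}
c(\xi)&=\Psi(w,b+i)-\Psi(v,b),\qquad I(\xi)=[c(\xi)-2K,\,c(\xi)+2K),\\
r(\xi,i')&=\phi(w,b+i,i')-\phi(\xi)\qquad(1\leq i'\leq K).
\end{align*}
Let $A$ consist of the residues of all the numbers $r(\xi,i')$, together with those of $d+\phi(\eta)$ and $2d+\phi(\eta)$ for all indices $\eta$ at $v_0$.

\begin{lemma}
\label{disjoint}
The numbers just listed are distinct and lie in $(-d,3d)$, so that they are distinct modulo $N$. Each $I(\xi)$ has both endpoints in $(-d,d)$, and the listed numbers which it contains are exactly $r(\xi,1),\dots,r(\xi,K)$.
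\end{lemma}

\begin{proof}
The pairs $(v,b)$ and $(w,b+i)$ are different because $1\leq i\leq K$, and together they determine $\xi$. A non-zero difference of two powers of $2$ determines both powers. Hence the $c(\xi)$ are distinct multiples of $4K$, and the intervals $I(\xi)$ are disjoint. We have $|r(\xi,i')-c(\xi)|\leq2K-1$, so $r(\xi,i')\in I(\xi)$. The rest follows from the injectivity of $\phi$ and the choice of $d$.
\end{proof}

\subsection*{The gap function}
We split the listed numbers into pairs $(r^+,r^-)$, each \emph{attached} to an index. For every edge $e:v\to w$, say number $l$ at $v$, and every index $\eta=(w,b',i')$ at $w$, we attach to $\eta$ the pair
\begin{equation}
\label{pair}
r^\pm=r(\xi^\pm,i'),\qquad\xi^+=(v,\,b'-2l,\,2l),\quad\xi^-=(v,\,b'-2l+1,\,2l-1).
\end{equation}
Every number $r(\xi,i')$ occurs in exactly one of these pairs, and
\begin{equation}
\label{balance}
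\varepsilon(\xi^\pm)=\pm1,\qquad\phi(\xi^+)+r^+=\phi(\xi^-)+r^-=\phi(\eta).
\end{equation}
To every index $\eta$ at $v_0$ we also attach the pair $r^+=d+\phi(\eta)$, $r^-=2d+\phi(\eta)$.

For a pair attached to an index $\eta$ at $w$, define $\delta(r^+)$ and $\delta(r^-)$ by
$$r^\pm+\delta(r^\pm)=
\begin{cases}
Ng(w)+c(\eta)\mp2K\varepsilon(\eta)&\text{if $\eta$ is active},\\
N&\text{otherwise}.
\end{cases}$$
The right side exceeds $3d$, so these values are positive. Extend $\delta$ periodically, with the value $1$ outside $A$.

For $h\geq0$ and an active index $\eta$ at $w$, put
$$G_\eta(h)=f_{N(h+g(w))+c(\eta)-2K}-f_{N(h+g(w))+c(\eta)+2K}.$$
Put $G_\eta(h)=0$ if $\eta$ is not active. By the definition of $\delta$, every pair attached to $\eta$ satisfies
\begin{equation}
\label{select}
f_{Nh+r^++\delta(r^+)}-f_{Nh+r^-+\delta(r^-)}=\varepsilon(\eta)G_\eta(h).
\end{equation}
The combinations we need are
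$$U_v(h)=\sum_{\xi\text{ at }v}\varepsilon(\xi)q^{\phi(\xi)}G_\xi(h)\quad(v\neq v_\infty),\qquad
U_{v_\infty}(h)=\Theta(q):=\sum_{i=1}^Kq^{\phi(v_\infty,0,i)}.$$

\begin{lemma}
\label{key}
For every vertex $v$ and every $h\geq0$, we have $U_v(h)=\Theta(q)F_v\big(q^{Nh};q^N\big)$.
\end{lemma}

\begin{proof}
This is clear for $v_\infty$. Let $v\neq v_\infty$ and $h'=h+g(v)$. Summing~\eqref{smallest} over $j\in Nh'+I(\xi)$ and using Lemma~\ref{disjoint} and the fact that $N$ is even, we find for an active index $\xi$ at $v$ that
$$G_\xi(h)=\sum_rq^{Nh'+r}\big(\chi(r)+f_{Nh'+r+\delta(r)}\big),$$
where $r$ runs through $r(\xi,1),\dots,r(\xi,K)$. Insert this in the definition of $U_v(h)$ and group the terms into the pairs~\eqref{pair}. By~\eqref{balance} and~\eqref{select},
\begin{equation}
\label{grouped}
U_v(h)=q^{Nh'}\sum_{e:v\to w}\ \sum_{\eta\text{ at }w}q^{\phi(\eta)}\Big(\chi(r^+)-\chi(r^-)+\varepsilon(\eta)G_\eta(h')\Big),
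\end{equation}
where $(r^+,r^-)$ is the pair defined by $e$ and $\eta$.

If $w\neq v_\infty$, then $v\neq v_\pm$, so neither $\xi^+$ nor $\xi^-$ is marked. By~\eqref{balance} the numbers $r^+$ and $r^-$ have the same parity, and the inner sum in~\eqref{grouped} is $U_w(h')$.

If $w=v_\infty$, then $e=e_\pm$ and $l=1$. An index $\eta=(v_\infty,b',i')$ is not active and has even $\phi(\eta)$. So $G_\eta=0$, and $r^\pm$ is odd exactly when $\xi^\pm$ is marked. Now $\xi^+$ is marked exactly when $e=e_+$ and $b'=0$, and $\xi^-$ exactly when $e=e_-$ and $b'=0$. The inner sum is therefore $\sigma(e)\Theta(q)$.

In both cases we obtain
$$U_v(h)=q^{Nh'}\sum_{e:v\to w}\sigma(e)U_w(h').$$
By~\eqref{qdiff}, the series $\Theta(q)F_v(q^{Nh};q^N)$ satisfy the same recurrence. The differences between the two families of power series vanish for $v=v_\infty$, and since $h'\geq1$, iterating the recurrence shows that they are all divisible by every power of $q$.
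\end{proof}

\begin{proposition}
\label{carryIII}
The inequality~\eqref{III} with the data $N$, $A$, $\delta$, $d$ constructed above carries $P$.
\end{proposition}

\begin{proof}
The admissible parts in $(d,2d]$ are the numbers $r^+=d+\phi(\eta)$, and those in $(2d,3d]$ are the numbers $r^-=2d+\phi(\eta)$, where $\eta$ runs through the indices at $v_0$. As $d$ is even, $\chi(r^+)=\chi(r^-)$. By~\eqref{smallest}, \eqref{select} and Lemmas~\ref{key} and~\ref{scheme},
\begin{align*}
\sum_{n\geq0}\big(p_{(d,2d]}(n)-p_{(2d,3d]}(n+d)\big)q^n
&=\sum_{\eta\text{ at }v_0}q^{d+\phi(\eta)}\big(f_{r^++\delta(r^+)}-f_{r^-+\delta(r^-)}\big)\\
&=q^dU_{v_0}(0)=q^d\,\Theta(q)\,C_P\big(q^N\big).
\end{align*}
So we may take $M=N$ and let $\mu$ run through the numbers $d+\phi(v_\infty,0,i)$, which are incongruent modulo $N$.
\end{proof}

\section{Proofs of the main results}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
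Given a non-constant polynomial $H$ with integer coefficients, compute $P$ by Proposition~\ref{hilbert}. Then compute an inequality of the chosen family which carries $P$, by Proposition~\ref{carryI} or~\ref{carryIII}. If $H$ has no integer zero, this inequality holds for all $n$. Otherwise it fails for infinitely many $n$. An algorithm for either problem in the theorem would thus decide whether $H$ has an integer zero, contrary to Theorem~\ref{dprm}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fixed}]
Apply Proposition~\ref{universal} to a set $\mathcal S$ which is recursively enumerable but not recursive. Fix an inequality of the chosen family which carries the resulting $P$, together with its $M$ and one of its $\mu$. With $a=5^{e+1}M$ and $b=5^eM+\mu$, this inequality holds on $\{b,b+a,b+2a,\dots\}$ if and only if $e\notin\mathcal S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{product}]
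Take $P$ from Proposition~\ref{hilbert} and $\mathcal C_\pm$ from Section~\ref{sec:bounded}. Let $\mathcal G$ be the set of partitions satisfying the gap conditions of Theorem~\ref{schur}. The gaps in~\eqref{table} are at least $4$, so $\mathcal C_-\subseteq\mathcal G$. In each member of $\mathcal C_+$, replace the smallest part $j\geq4$ by the three parts $j-2$, $1$, $1$. This is injective and preserves the sum, and its image $\mathcal C'_+$ is disjoint from $\mathcal G$.

The sets $\mathcal G$, $\mathcal C_-$ and $\mathcal C'_+$ are regular. Indeed, apart from a bounded initial segment, an automaton needs to remember only the residue of the last part read and the current gap up to a fixed bound. Regular languages are effectively closed under Boolean operations, so we can compute an automaton for $(\mathcal G\setminus\mathcal C_-)\cup\mathcal C'_+$. By Theorem~\ref{schur} and~\eqref{complete}, this set has the generating function
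$$\sum_{n\geq0}D(n)q^n+q^RC_P\big(q^{2N}\big).$$
It contains at least $D(n)$ partitions of every $n$ if and only if $H$ has no integer zero.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{logic}]
A computable bound would reduce the first problem in Theorem~\ref{main} to a finite check. The Riemann hypothesis and the consistency of ZFC are each equivalent to the statement that a particular polynomial has no integer zero~\cite{DMR}. The proof of Theorem~\ref{main} turns this statement into an equivalent inequality. These equivalences are provable in ZFC, so the last assertion follows from G\"odel's second incompleteness theorem.
\end{proof}

\section{Conclusion}

Periodic gap conditions can encode any Diophantine equation. Consequently neither injections, nor asymptotics combined with finite computation, nor any other effectively checkable kind of certificate can establish all true inequalities in any of our three families.

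Two questions are not settled here. First, our results concern inequalities, and we do not know whether identities between arbitrary regular sets of partitions, as in~\cite{Bartholdi}, are decidable. Second, we have not proved undecidability for plain counts under condition~\eqref{lower}, with no restriction on the extreme parts, which is the exact setting of Theorem~\ref{alder}. In Lemma~\ref{key} it is the parity of the largest part that produces the polynomial $\Theta$. Without it, every walk would be followed by an arbitrary admissible partition, and these contributions would drown the term isolated in Lemma~\ref{isolate}.

\end{document}
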